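# A sharp Bishop–Gromov inequality for graphs of non-negative Ollivier–Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V(r)$ be the largest volume of a ball of radius $r$ in a graph of maximum degree $\Delta$ and non-negative Ollivier–Ricci curvature. We prove that $V(R)\le C(R/r)^{\lfloor\Delta/2\rfloor}V(r)$ for all $1\le r\le R$. The exponent is optimal, and it is the same for weighted graphs. We also show that, for weighted graphs, no such inequality holds for balls with a fixed centre: volume doubling and diffusivity can both fail when all weights are bounded above and below.

## 1. Introduction

Léonard [L] asked for a theory of lower Ricci bounds on graphs, and proposed that a notion of curvature be judged by its consequences. On an $n$-manifold, the most basic geometric consequence of $\mathrm{Ric}\ge0$ is the Bishop–Gromov inequality $\mathrm{vol}\,B(x,R)\le (R/r)^n\,\mathrm{vol}\,B(x,r)$. Léonard's pointwise condition $\Theta_2\ge0$ linearises to the Bakry–Émery condition, under which volume doubling was recently proved for unweighted graphs [GHH]. This paper treats the transport curvature of Ollivier [O1], for which a Bishop–Gromov theorem is Problem L of [O2].

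### Setting

Let $G$ be a connected graph with at least two vertices, graph distance $d$, and degrees at most $\Delta$, where $\Delta\ge2$. A *$(\Delta,p)$-chain* is a Markov kernel $P$ on such a graph with these properties:

* $P(x,y)\ge p>0$ if $x\sim y$, and $P(x,y)=0$ if $d(x,y)>1$;
* $P$ is reversible for a measure $m>0$ with $\sup_x m(x)<\infty$;
* the curvature is non-negative: $W_1(P(x,\cdot),P(y,\cdot))\le d(x,y)$ for all $x,y$.

The main example is lazy simple random walk on an unweighted graph of non-negative Ollivier (equivalently, Lin–Lu–Yau) curvature. There $m=\deg$ and $p=1/(2\Delta)$. Put
$$K=\lfloor\Delta/2\rfloor,\qquad V(r)=\sup_x m(B(x,r)).$$

### Previous results

Salez [S] proved that non-negatively curved graphs of bounded degree are not expanders. Brena, Hutchcroft and Münch [BHM] proved polynomial growth with exponent $O(\Delta^3)$ for transitive graphs, and later announced polynomial growth for reversible chains (see [DLZ]). Zhou [Z] proved subexponential growth in general.

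For unweighted graphs, Bai, Cheng and Hua [BCH1] obtained the growth exponent $\lfloor3\Delta/2\rfloor-2$, and the sharp exponent $K$ in the bipartite case. Ding, Liu and Zhou [DLZ] obtained the exponent $\Delta-2$ for $\Delta\geq3$. For weighted graphs their exponent is of order $1/p$.

These results bound the volume of a single ball and do not compare two scales. For unweighted graphs, volume doubling is conjectured in [BCH1, §6], and the bound $\mathbb E_x d(x,X_t)^2\le Ct$ is conjectured in [BHM].

### New results

**Theorem 1.** *There is $C=C(\Delta,p)$ such that every $(\Delta,p)$-chain satisfies*
$$\frac{V(R)}{R^{K}}\le C\,\frac{V(r)}{r^{K}}\qquad\text{for all }1\le r\le R .$$

**Corollary.** *Let $G$ be an unweighted graph with degrees at most $\Delta$ and non-negative Ollivier curvature.*

1. *$|B(x,r)|\le C_\Delta r^{K}$ for all $x$ and all $r\ge1$. In particular, $G$ is recurrent if $\Delta\le5$.*
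2. *If $G$ is transitive, then $|B(x,R)|\le C_\Delta(R/r)^K|B(x,r)|$ for $1\le r\le R$.*
3. *If $G$ has $n<\infty$ vertices, its spectral gap is at most $C_\Delta n^{-2/K}$.*

The lattice $\mathbb Z^K$ and its tori show that all these exponents are optimal. Part 3 is the sharp quantitative form of Salez's theorem. The constants come from a compactness argument and are not explicit.

The supremum over centres in Theorem 1 cannot be removed.

**Theorem 2.** *For some $p>0$ there is an infinite $(8,p)$-chain with $\inf m>0$ and a vertex $o$ such that*
$$|B(o,2r)|\ge r^{1/25}|B(o,r)|\qquad\text{and}\qquad \mathbb E_o\, d(o,X_t)\ge c\sqrt{t\log t}$$
*for arbitrarily large $r$ and $t$, where $c>0$.*

So the doubling and diffusivity conjectures are false for uniformly elliptic weights. For unweighted graphs they remain open.

### Method

Suppose that some ball is too large. As in Cheeger's differentiation theory [C], take as many almost harmonic Lipschitz coordinates $\Phi=(\Phi_1,\dots,\Phi_k)$ with independent gradients as possible. Each coordinate uses two edges at a typical vertex, so $k\le K$.

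The main step, Proposition 7, shows that $\Phi$ separates points. If it did not, an articulated arm of coupled, steered random walks would produce one more coordinate. Comparing volumes in $\mathbb R^k$ then finishes the proof.

The only result on curvature that we quote is [DLZ, Theorem 2.1], in the form
$$|B(x,r)|\le(1+r)^{N},\qquad N=\max(2/p,K).\tag{1}$$

### Notation

Write $L=P-I$, $d_x=d(x,\cdot)$, and $e_t(x)=P^td_x(x)$ for the mean displacement. Non-negative curvature gives $\mathrm{Lip}(Pf)\le\mathrm{Lip}(f)$. Hence
$$P^td_x(y)\le d(x,y)+e_t(x),\qquad e_t(y)\le e_t(x)+2d(x,y),\qquad e_{s+t}\le e_s+e_t.\tag{2}$$

## 2. Coupled and steered walks

Couplings with a prescribed jump, and changes of measure for them, appear in [M, Z, BCH2]. For diffusions the latter idea is due to [ATW]. We prove the versions we need.

### Links

Replace $P$ by $(2I+P)/3$ and $p$ by $p/6$. This does not change $V$. For $x\neq y$, fix neighbours $x^+$ of $x$ and $y^-$ of $y$ on a geodesic from $x$ to $y$.

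For every pair $\xi=(x,y)$ there is now a coupling $\kappa_\xi$ of $P(x,\cdot)$ and $P(y,\cdot)$ such that:

* $\lambda(\xi):=d(x,y)-\kappa_\xi(d)\ge0$, so $\kappa_\xi$ is diagonal if $x=y$;
* if $x\ne y$, then each of $(x,y)$, $(x^+,y)$ and $(x,y^-)$ has mass at least $p$.

To construct it, mix $\delta_{(x,y)}$ with an optimal coupling for the original kernel, with weights $2/3$ and $1/3$. For each $x'\ne x$, remove the mass at $(x',y^-)$ and an equal mass from $(x,y)$, and put these masses at $(x',y)$ and $(x,y^-)$. This preserves the marginals and does not increase the cost. Finally, average the result with the symmetric construction.

The Markov chain on pairs with kernel $\kappa$ is the *free link*. For any process of pairs, $D_t$ denotes its length and $\tau$ the first time at which $D_t=0$. At time $\tau$ the link *closes*.

**Lemma 1.** *A free link $(Y_t,Y'_t)$ satisfies, for $t\ge1$ and $C=C(p)$,*
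$$\mathbb E(\tau\wedge t)\le CD_0\sqrt t,\qquad \mathbb ED_t^2\le D_0^2+CD_0\sqrt t,$$
$$\mathbb E[D_t\,d(Y_0,Y_t)]\le D_0\big(e_t(Y_0)+C\sqrt t\big).$$

*Proof.* The length is a supermartingale with increments at most $2$. Before $\tau$, it decreases by $1$ with probability at least $p$. With $\alpha=t^{-1/2}$, on $\{D_s>0\}$ we therefore have
$$\mathbb E[e^{-\alpha D_{s+1}}\mid\mathcal F_s]\ge(1+p\alpha^2/2)e^{-\alpha D_s}.$$
Summing gives $\sum_{s<t}\mathbb E[e^{-\alpha D_s};D_s>0]\le 2D_0/(p\alpha)$. Since $1\le e^{-\alpha D}+\alpha D$, the first bound follows. The second follows from $\mathbb ED_t^2\le D_0^2+4\mathbb E(\tau\wedge t)$.

Next, $M_s=P^{t-s}d_{Y_0}(Y_s)-e_t(Y_0)$ is a martingale with increments at most $2$. Put $Q_s=(t+M_s^2)^{1/2}$. Its increments are at most $2$ and its drift is at most $2/\sqrt t$. Thus $D_sQ_s$ has drift at most $2D_s/\sqrt t+4\cdot1_{\{s<\tau\}}$, and $\mathbb E[D_tQ_t]\le CD_0\sqrt t$. Finally, $d(Y_0,Y_t)\le e_t(Y_0)+Q_t$. ∎

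The martingale $M$ also shows that
$$\mathrm{Var}_x\,d(x,X_t)\le4t.\tag{3}$$

### Steering

An adapted process is a *$\theta$-steered* version of a Markov chain if, given the past, each transition probability differs from that of the chain by a factor in $[1-\theta,1+\theta]$. The likelihood ratio of its first $T$ steps has second moment at most $(1+\theta^2)^T$. Hence, for every event $E$ concerning these steps,
$$\mathbb P_{\rm steered}(E)\le e^{\theta^2T/2}\,\mathbb P_{\rm free}(E)^{1/2}.\tag{4}$$

**Lemma 2.** *Let $\xi=(x,y)$ and $|a|\le\theta\le p/4$. Let $q$ be a probability measure with $|q-P(x,\cdot)|\le\theta P(x,\cdot)$. There is a probability measure $\tilde\kappa$ with first marginal $q$ such that*
$$|\tilde\kappa-\kappa_\xi|\le(4\theta/p)\kappa_\xi,\qquad(\tilde\kappa-\kappa_\xi)(d)=a1_{\{x\ne y\}}.$$
*If $q=P(x,\cdot)$ and $a=0$, then $\tilde\kappa=\kappa_\xi$.*

*Proof.* Multiply $\kappa_\xi(x',y')$ by $q(x')/P(x,x')$. This changes the mean distance by at most $2\theta$. If $x\ne y$, add $b(\delta_{(x,y)}-\delta_{(x,y^-)})$ with the appropriate $|b|\le3\theta$. ∎

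A *train* consists of walkers $X^0,\dots,X^n$, where $X^0$ is a free walk. Each link $(X^{j-1},X^j)$ has an adapted *control* $a_s^j$. At each time we apply Lemma 2 successively for $j=1,\dots,n$, taking for $q$ the conditional law of the next position of $X^{j-1}$. We sample the step of $X^j$ from $\tilde\kappa$, conditionally on the step of $X^{j-1}$.

If all controls are bounded by a sufficiently small $\theta$, then all walkers and links are $C(n,p)\theta$-steered. Closed links stay closed. Each link $\xi_s$ satisfies
$$D_t=D_0+\sum_{s<t\wedge\tau}a_s-\sum_{s<t}\lambda(\xi_s)+M_t,\tag{5}$$
where $M$ is a martingale with increments at most $4$. In particular,
$$\text{the control }a\equiv-\theta\text{ closes the link in expected time at most }D_0/\theta.\tag{6}$$

The *push* $\pi_s$ of a walker $X$ is the conditional law of $X_{s+1}$ minus $P(X_s,\cdot)$. It is a signed measure of total mass zero. For Lipschitz $f$,
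$$f(X_t)=f(X_0)+\sum_{s<t}\big(Lf(X_s)+\pi_s(f)\big)+M^f_t,\tag{7}$$
where $M^f$ is a martingale with increments at most $2\,\mathrm{Lip} f$.

## 3. Displacement and volume

For $\rho\ge1$ put
$$A_\rho(x)=\max_{1\le t\le\rho^2}\frac{e_t(x)}{t^{1/4}\rho^{1/2}}.$$
The next lemma says that the walk is diffusive on average. The symmetrisation in its proof is in the spirit of [EK].

**Lemma 3.** *Let $U$ be finite and $U^\rho=\{x:d(x,U)\le\rho\}$. Then $\sum_{x\in U}m(x)A_\rho(x)\le C(p)\,m(U^\rho)$.*

*Proof.* For $x\sim y$ let $\nu_{xy}=P^s(y,\cdot)-P^s(x,\cdot)$. Lemma 1 gives $\|\nu_{xy}\|_1\le C/\sqrt{s+1}$. Also $|\nu_{xy}(d_y)|\le1$. Let $\chi=(1-d(\cdot,U)/\lfloor\rho\rfloor)_+$. By reversibility, summing over ordered pairs,
$$\sum_x m\chi\,(e_{s+1}-e_s)=\frac12\sum_{x\sim y}m(x)P(x,y)\Big[\chi(x)\,\nu_{xy}(d_x-d_y)+(\chi(x)-\chi(y))\,\nu_{xy}(d_y)\Big].$$
The right side is at most $C((s+1)^{-1/2}+\rho^{-1})\,m(U^\rho)$. Hence $\sum_Um\,e_t\le C\sqrt t\,m(U^\rho)$ for $t\le\rho^2$.

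By subadditivity, $A_\rho\le\rho^{-1/2}\sum_{2^i\le\rho^2}2^{-i/4}e_{2^i}$. Summing over $U$ proves the lemma. ∎

**Convention.** From here to the end of Section 6 we work with a sequence of $(\Delta,p)$-chains, indexed by a suppressed parameter $n$. Vertices, sets, functions and radii may depend on $n$. The symbols $O$, $o$ and $\asymp$ refer to $n\to\infty$. Constants and "fixed" quantities are independent of $n$. We pass to subsequences freely.

Let $\rho\to\infty$.

* A vertex $x$ is *tame at scale $\rho$* if $A_\rho(x)=O(1)$. By (2), it is then tame at all comparable scales.
* A set $S$ is *thick at $(x,\rho)$* if $S\subset B(x,O(\rho))$ and $m(B(x,\Lambda\rho))=O(m(S))$ for every fixed $\Lambda$.

**Lemma 4.** *Suppose that $t\to\infty$ and $P^t(z,S)\ge c>0$.*

*(a) If $R=O(\sqrt t)$, then $m(B(z,R))=O(m(S))$.*

*(b) If $t\asymp\rho^2$, $x$ is tame at scale $\rho$, and $d(x,z)=O(\rho)$, then $S\cap B(x,\Lambda\rho)$ is thick at $(x,\rho)$ for large fixed $\Lambda$.*

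*Proof.* For $y\in B(z,R)$, run a train from $(z,y)$ with control $-\Lambda/\sqrt t$. By (6), for large fixed $\Lambda$ the link closes by time $t$ with probability at least $1-c/2$. The second walker is therefore in $S$ at time $t$ with probability at least $c/2$. By (4), $P^t(y,S)\ge c'>0$ uniformly in $y$. Since $\sum_ym(y)P^t(y,S)=m(S)$, part (a) follows.

For (b), (2) and Markov's inequality give $P^t(z,S\cap B(x,\Lambda\rho))\ge c/2$ for large $\Lambda$. Apply (a). ∎

## 4. Charts

Let $v_1,\dots,v_k$ be the standard basis of $\mathbb R^k$ and let $W=\{\pm v_1,\dots,\pm v_k\}$. Given $\Phi:G\to\mathbb R^k$ and $w\in W$, put
$$F_w(y,z)=\Phi(z)-\Phi(y)-d(y,z)\,w.$$
A pair of distinct vertices $(y,z)$ is a *$w$-pair* if $F_w(y,z)=o(d(y,z))$.

We call $\Phi$ a *chart at $(x,\rho)$* if $\rho\to\infty$, $x$ is tame at scale $\rho$, and the following hold.

* **(C1)** $\mathrm{Lip}\,\Phi=O(1)$ and $\|L\Phi\|_\infty=o(1/\rho)$.
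* **(C2)** There is a fixed symmetric convex body $\mathcal C$, with every $w\in W$ as an extreme point, such that for each fixed $\Lambda$ all increments of $\Phi$ along edges of $B(x,\Lambda\rho)$ lie within $o(1)$ of $\mathcal C$.
* **(C3)** For each $w\in W$, some edge within distance $O(\rho)$ of $x$ is a $w$-pair.

The case $k=0$ is allowed. In Sections 4 and 5, $\Phi$ is a chart at $(x,\rho)$, and *near* means within distance $O(\rho)$ of $x$. Put
$$\omega_w(\xi)=\sum_{\xi'}\kappa_\xi(\xi')\,|F_w(\xi')-F_w(\xi)|.$$

The next lemma shows that a $w$-pair keeps its direction as it moves.

**Lemma 5.** *Let $w\in W$.*

*(a) For each fixed $\varepsilon>0$ there is a near $w$-pair whose length is $\asymp\rho$ and at most $\varepsilon\rho$.*

*(b) Let $\xi_s$ be an $O(1/\rho)$-steered link started from a near $w$-pair of length $\asymp\rho$, and let $T\asymp\rho^2$. Then, in probability,*
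$$\sum_{s<T}\lambda(\xi_s)=o(\rho),\qquad\sum_{s<T}\omega_w(\xi_s)=o(\rho^2).$$

*Proof.* Run a free link $\xi_t=(Y_t,Y_t')$ from any near $w$-pair, and let $t\asymp\rho^2$. Consider the subprobability measure $\mu=(D_t/D_0)\,\mathbb P$ and the bounded slope $S=(\Phi(Y'_t)-\Phi(Y_t))/D_t$.

By Lemma 1 and (2), $\mu(D_t+d(x,Y_t))=O(\rho)$. Averaging (C2) along a geodesic shows that $\mathrm{dist}(S,\mathcal C)\to0$ in $\mu$-measure. Moreover,
$$|\mu(S)-w|\le o(1)+2\|L\Phi\|_\infty\,\mathbb E(\tau\wedge t)/D_0=o(1).$$
Take a limit of the laws of $S$ under $\mu$, and put the missing mass at $0$. The result is a probability measure on $\mathcal C$ whose barycentre is the extreme point $w$, so it is $\delta_w$. As $w\ne0$, we conclude that
$$\mathbb ED_t=(1-o(1))D_0,\qquad\mathbb E|F_w(\xi_t)|=o(D_0).\tag{8}$$

For (a), start from an edge given by (C3), and take $t=\lfloor\eta\rho^2\rfloor$ with $\eta$ small and fixed. By Lemma 1, for suitable $c,C$ depending only on $p$,
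$$\mu(D_t\le c\sqrt t)\le c\sqrt t\,\mathbb P(\tau>t)\le\tfrac14,\qquad\mu(D_t\ge C\sqrt t)\le\tfrac14 .$$
Also $\mu(d(x,Y_t)\ge\Lambda\rho)\le\frac14$ for large fixed $\Lambda$. By (8), some remaining outcome is a $w$-pair.

For (b), it suffices by (4) to treat the free link. By (8), $\mathbb E\sum_{s<T}\lambda(\xi_s)=D_0-\mathbb ED_T=o(\rho)$.

The drift of $F_w(\xi_s)$ has norm at most $2\|L\Phi\|_\infty+\lambda(\xi_s)$. These bounds have expected sum $o(\rho)$. So (8) shows that the martingale part $M$ of $F_w(\xi_s)$ satisfies $\mathbb E|M_T|=o(\rho)$. Its increments are bounded, so $\mathbb E|M_T|^4=O(\rho^4)$. Hölder's inequality gives $\mathbb E|M_T|^2=o(\rho^2)$. Therefore
$$\sum_{s<T}\mathbb E|M_{s+1}-M_s|\le(T\,\mathbb E|M_T|^2)^{1/2}=o(\rho^2).$$
Adding the drifts proves the second estimate. ∎

A typical vertex has an edge in every direction $w\in W$. To state this, put
$$g(z)=\max_{w\in W}\min_{z'\sim z}|\Phi(z')-\Phi(z)-w|,$$
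with $g=0$ if $k=0$.

**Lemma 6.** *Let $X$ be an $O(1/\rho)$-steered walk from a near vertex, and let $T\asymp\rho^2$. Then $\sum_{s<T}g(X_s)=o(\rho^2)$ in probability. Consequently $g=o(1)$ uniformly on some set that is thick at $(x,\rho)$, and $k\le K$.*

*Proof.* By (4) we may assume that $X$ is free. Fix $w$. Run a train $(X,Y,Y')$, where $(Y,Y')$ starts from a pair given by Lemma 5(a). Give the first link the control $-\theta$ and the second the control $+\theta$, where $\theta=\Lambda/\rho$.

The first link closes in expected time $O(\rho^2/\Lambda)$. For the martingale in (5) of the second link, $\exp(-\frac\theta8(M_s+\theta s))$ is a supermartingale. Hence
$$\mathbb P(\exists s:\ M_s+\theta s\le-D_0/2)\le e^{-\theta D_0/16}.$$
By (5) and Lemma 5(b), the second link stays open up to time $T$ with probability at least $1-e^{-c\Lambda}-o(1)$.

Whenever the first link is closed and the second is open, the transition $(Y,Y')\to(Y^+,Y')$ shows that
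$$\omega_w(Y_s,Y_s')\ge p\min_{z'\sim X_s}|\Phi(z')-\Phi(X_s)-w|.$$
The right side is bounded and $\Lambda$ is arbitrary, so Lemma 5(b) proves the first assertion.

For the free walk from $x$, there is thus a time $s\in[\rho^2,2\rho^2]$ with $\mathbb Eg(X_s)\to0$. Lemma 4(b) gives the thick set. A vertex where $g$ is small has $2k$ distinct neighbours, so $2k\le\Delta$. ∎

## 5. A chart that fails to separate points can be enlarged

For a map $\Psi:G\to\mathbb R^j$, we measure the independence of its gradients at $z$ by
$$\sigma_\Psi(z)=\min_{|\zeta|=1}\max_{z'\sim z}|\zeta\cdot(\Psi(z')-\Psi(z))|,$$
with $\sigma_\Psi=1$ if $j=0$.

**Proposition 7.** *Let $\Phi$ be a chart at $(x,\rho)$. Let $y$ be tame at scale $\rho$, with*
$$d(x,y)\asymp\rho,\qquad\|\Phi(x)-\Phi(y)\|_1\le\tfrac12d(x,y).$$
*Then there is a $1$-Lipschitz function $u$ with $\|Lu\|_\infty=O(1/\rho)$ such that $\sigma_{(\Phi,u)}$ is bounded below by a positive constant on a set that is thick at $(x,\rho)$.*

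*Proof.* We construct a steered walk whose pushes change $u$ but not $\Phi$. We may take $\rho=d(x,y)$. Fix $\varepsilon>0$, small in terms of $k$. In this proof $C$ depends only on $k$.

**The function $u$.** Let $u$ be the average of $P^s\min(d_x,\rho)$ over $0\le s<\lceil\eta_0\rho^2\rceil$. It is $1$-Lipschitz, and telescoping gives $\|Lu\|_\infty\le1/(\eta_0\rho)$. Since $x$ and $y$ are tame, for small fixed $\eta_0$ we have
$$u(y)-u(x)\ge(1-\varepsilon)\rho.\tag{9}$$

**The arm.** By Lemma 5(a), there is a fixed $\gamma\in(0,\varepsilon)$ and, for each $w\in W$, a near $w$-pair with length in $[3\gamma\rho,\varepsilon\rho]$. Form a train consisting of $Y$ started at $y$, then $X$ started at $x$, and then walkers started at these $2k$ pairs, one pair after another.

Call $(Y,X)$ the *lead link*. Call the $2k$ links started from the $w$-pairs *rods*, and the remaining links *hinges*. The last walker $X^*$ is the *tip*; if $k=0$, then $X^*=X$. Let $\pi_s$ and $\pi_s^*$ be the pushes of $X$ and $X^*$, and put $\beta_s=\pi_s(\Phi)\in\mathbb R^k$.

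Let $T=\lfloor\eta\rho^2\rfloor$ and $\theta=\Lambda/\rho$. The hinges always have control $-\theta$. The lead link has control $0$ before time $T$ and $-\theta$ afterwards. The rods are controlled in three phases.

1. On $[0,T)$ their controls are $0$.
2. On $[T,2T)$ the rod of direction $\pm v_i$ has control $\max(\mp\beta_s^i,0)$. Let $\ell_i^\pm$ be the sum of these controls over this phase.
3. On $[2T,3T)$ both rods of directions $\pm v_i$ have control $-\min(\ell_i^+,\ell_i^-)/T$.

This is well defined, because $\beta_s$ does not depend on the controls of later links. All walkers and links are $O(1/\rho)$-steered. The accumulated control of each rod is always non-negative.

Let $\Omega$ be the event that the following hold on $[0,3T]$.

* The martingale parts of $\Phi(X)$, $\Phi(Y)$, $u(X)$, $u(Y)$, $u(X^*)$ and of all rod lengths stay below $\gamma\rho$ in norm.
* The hinges close by time $T$, and the lead link closes by time $2T$.
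* Each rod satisfies $\sum\lambda\le\gamma\rho$ and $\sum\omega_w\le o(\rho^2)$, for a suitable deterministic $o(\rho^2)$.

Choose $\eta$ so small that $3T\|Lu\|_\infty\le\varepsilon\rho$ and that, by Doob's inequality, the first condition has probability at least $0.9$. This choice is independent of $\Lambda$. By (6), choose $\Lambda$ so large that the second condition has probability at least $0.9$. The third has probability $1-o(1)$ by Lemma 5(b). So $\mathbb P(\Omega)\ge\frac12$. On $\Omega$, (5) shows that no rod closes.

**The pushes of the tip change $u$.** Work on $\Omega$. At time $T$ the hinges are closed, so $d(X_T,X_T^*)\le C\varepsilon\rho$. Before time $T$, $X$ has zero push. By (7),
$$u(X_T^*)\le u(x)+C\varepsilon\rho.$$

Since $X_{2T}=Y_{2T}$, (7) also shows that $\sum_{T\le s<2T}\beta_s$ is within $C\varepsilon\rho$ of $\Phi(y)-\Phi(x)$. At time $3T$, the accumulated controls of the rods therefore add up to
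$$\sum_i|\ell_i^+-\ell_i^-|=\Big\|\sum_{T\le s<2T}\beta_s\Big\|_1\le\frac\rho2+C\varepsilon\rho.$$
Hence $d(Y_{3T},X^*_{3T})\le\rho/2+C\varepsilon\rho$, and $u(X^*_{3T})\ge u(y)-\rho/2-C\varepsilon\rho$. With (9) and (7), for small $\varepsilon$ this gives
$$\sum_{T\le s<3T}\pi_s^*(u)\ge\rho/4.\tag{10}$$

**The pushes of the tip do not change $\Phi$.** Closed hinges transmit pushes unchanged. Write $a_s^w$ for the control of the rod of direction $w$, and $\tilde\kappa^w_s,\kappa^w_s$ for its steered and free transition laws. On $\Omega$, for $T\le s<3T$,
$$\pi_s^*(\Phi)=\beta_s+\sum_wa_s^w\,w+\sum_w(\tilde\kappa_s^w-\kappa_s^w)(F_w).$$
In phase 2 the first two terms cancel. In phase 3 both vanish. The last sum is $O(1/\rho)\sum_w\omega_w$. Therefore
$$\sum_{T\le s<3T}|\pi_s^*(\Phi)|=o(\rho).\tag{11}$$

**Conclusion.** There is $c_0=c_0(k)\in(0,1]$ such that $\sigma_\Phi\ge c_0$ wherever $g$ is small. By Lemma 6, the tip spends $o(\rho^2)$ steps in $\{\sigma_\Phi<c_0\}$, in probability. Since $\|\pi_s^*\|_1=O(1/\rho)$, these steps contribute $o(\rho)$ to (10).

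Next suppose that $\sigma_\Phi\ge c_0$ and $\sigma_{(\Phi,u)}\le\delta\le c_0/4$ at $X_s^*$. There is then a unit vector $(\zeta,\zeta_0)$ such that all increments of $\zeta\cdot\Phi+\zeta_0u$ at $X^*_s$ have absolute value at most $\delta$. This forces $c_0|\zeta|\le|\zeta_0|+\delta$, and so $|\zeta_0|\ge c_0/4$. Hence
$$|\pi_s^*(u)|\le(4/c_0)\big(|\pi^*_s(\Phi)|+\delta\|\pi_s^*\|_1\big).$$
By (11), such steps contribute at most $o(\rho)+O(\delta\rho)$ to (10). Fix $\delta$ so small that this is less than $\rho/8$.

With probability at least $\frac13$, the tip therefore spends at least $c\rho^2$ steps of $[T,3T)$ in $S=\{\sigma_{(\Phi,u)}>\delta\}$. By (4), the free walk from $X^*_0$ does so with probability bounded below. Thus $P^s(X_0^*,S)\ge c'>0$ for some $s\in[T,3T)$, and Lemma 4(b) completes the proof. ∎

## 6. Proof of Theorem 1

Suppose that the theorem fails. Then there is a sequence of chains, vertices $o$ and radii $1\le r_0\le R$ with $m(B(o,R))/\psi(R)\to\infty$, where
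$$\psi(\rho)=V(r_0)\max(1,\rho/r_0)^K.$$
Keep the chains and $r_0$, and allow $o$ and $R$ to change. A *$k$-excess* consists, along a subsequence, of a ball $B(o,R)$, a subset $Z$ of it, and a map $\Phi:G\to\mathbb R^k$ such that
$$m(Z)/\psi(R)\to\infty,\qquad m(B(o,2R))=O(m(Z)),$$
$$\mathrm{Lip}\,\Phi=O(1),\qquad\|L\Phi\|_\infty=O(1/R),\qquad\inf_Z\sigma_\Phi\ge c>0.$$
Since $V(r_0)\ge\sup m$, the first condition forces $R\to\infty$ and, eventually, $R>r_0$.

A $0$-excess exists. Indeed, keep doubling $R$ as long as $m(B(o,2R))>2^{N+1}m(B(o,R))$. Each doubling increases $m(B(o,R))/\psi(R)$, and by (1) the process stops. Take $Z=B(o,R)$.

### Step 1. A $k$-excess yields a chart

Fix an integer $J\ge2$ and put $\rho_j=R/J^j$ for $0\le j\le J$. For $x\in Z$, let $\mathcal C_j(x)$ be the convex hull of the increments of $\Phi$ along the oriented edges of $B(x,\rho_j)$. These sets are symmetric, uniformly bounded and decreasing in $j$. They contain a fixed ball, because $\sigma_\Phi(x)\ge c$.

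Average over $x\in Z$ with weight $m$, and over $1\le j\le J$. By Lemma 3 and telescoping, some $x$ and $j$ satisfy
$$A_{\rho_j}(x)\le C_0,\qquad\mathrm{vol}\,\mathcal C_{j-1}(x)-\mathrm{vol}\,\mathcal C_j(x)\le C_0/J,$$
where $C_0$ is independent of $J$. Put $\rho=\rho_j$. At time $\lfloor\rho^2\rfloor$, the walk from $x$ lies in $B(x,2C_0\rho)$ with probability at least $\frac12$. Lemma 4(a) gives
$$m(B(x,2C_0\rho))\ge c_J\,m(B(x,2R))\ge c_J\,m(Z).$$

Now let $J\to\infty$ so slowly that $\rho\to\infty$ and $m(B(x,2C_0\rho))/\psi(R)\to\infty$. Along a subsequence, $\mathcal C_{j-1}(x)$ and $\mathcal C_j(x)$ converge to nested convex bodies of equal volume, hence to the same body $\mathcal C$. Every extreme point of $\mathcal C$ is a limit of increments along edges of $B(x,\rho)$.

After a fixed linear change of coordinates, $v_1,\dots,v_k$ are extreme points of $\mathcal C$. Since $\rho_{j-1}=J\rho\le R$, the map $\Phi$ is a chart at $(x,\rho)$. By Lemma 6, $k\le K$.

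From now on, **let $k$ be the largest integer for which a $k$-excess exists.** Rename $x$ as $o$, and replace $Z$ by the thick set of Lemma 6. For a suitable integer $r\asymp\rho$,
$$Z\subset B(o,r),\qquad m(B(o,2r))=O(m(Z)),\qquad H:=\big(m(Z)/\psi(r)\big)^{1/2}\to\infty.$$
In particular $r>r_0$. The letter $\rho$ is now free again. Because $g=o(1)$ on $Z$, the map $\Phi$ is a chart at $(z,\rho)$ whenever $z\in Z$, $\rho\to\infty$, $\rho=O(r)$ and $z$ is tame at scale $\rho$.

### Step 2. A stopping radius

Call $(y,s)$ *light* if $s\le r$ is a positive integer and $m(B(y,2s))\le H\psi(s)$. Define
$$h(z)=\max\{s-d(z,y):(y,s)\text{ is light}\}.$$
This function is $1$-Lipschitz and at most $r$. Any $(z,s)$ with $s\le r$ is light if $2s\le r_0$ or $(1+2s)^N\le H$. Hence $\inf h\to\infty$ and $h\ge r_0/4$.

Let $s(z)$ be the radius of a light pair attaining $h(z)$. Then
$$h(z)\le s(z)\le r,\qquad m(B(z,s(z)))\le H\psi(s(z)).\tag{12}$$

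If $z\in Z$ and $h(z)\le\rho=O(r)$, then $m(B(z,4\rho))/\psi(\rho)\to\infty$. Indeed, if $\rho+1\le r$, then $(z,\lfloor\rho\rfloor+1)$ is not light. Otherwise $B(z,4\rho)\supset Z$.

For such $z$ and $\rho$, the thick set in Proposition 7 would give a $(k+1)$-excess with radius $\asymp\rho$. By the maximality of $k$:

> **(†)** No subsequence admits $z\in Z$, a scale $\rho$ with $h(z)\le\rho=O(r)$, and a vertex $y$ with $d(z,y)\asymp\rho$, such that $z$ and $y$ are tame at scale $\rho$ and $\|\Phi(z)-\Phi(y)\|_1\le\frac12d(z,y)$.

### Step 3. Tameness above the stopping radius

Let $U_j=\{z\in Z:2^j\le h(z)<2^{j+1}\}$. The $2^{j-1}$-neighbourhood of $U_j$ lies in $B(o,2r)\cap\{2^{j-1}\le h<2^{j+2}\}$. So each vertex belongs to at most three of these neighbourhoods. By subadditivity, $A_{h(z)}(z)\le16A_{2^{j-1}}(z)$ on $U_j$. Lemma 3 now gives
$$\sum_{z\in Z}m(z)A_{h(z)}(z)=O(m(Z)).$$
Hence there are a constant $A_0$ and a set $Z'\subset Z$ with $m(Z')\ge m(Z)/2$ on which $A_{h(z)}(z)\le A_0$.

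We claim that, for a large constant $A\ge A_0$ and all large $n$,
$$e_t(z)\le A\sqrt t\qquad\text{for all }z\in Z'\text{ and }h(z)^2<t\le4r^2.$$
Suppose not. Along a subsequence, take a violating $z$ and its least violating $t$, and put $\rho=\sqrt t$. Since $e_t\le e_{t-1}+1$, we have $A_\rho(z)\le A+1$. So $z$ is tame at scale $\rho$, and $A\rho<e_t(z)\le(A+1)\rho$.

By (7), $\mathbb E_z\|\Phi(X_t)-\Phi(z)\|_1\le C_1\rho$, with $C_1$ independent of $A$. Together with (3), this shows that for large $A$ the set
$$S=\{y:\ A\rho/2\le d(z,y)\le2A\rho,\ \ \|\Phi(y)-\Phi(z)\|_1\le A\rho/4\}$$
satisfies $P^t(z,S)\ge\frac12$. By Lemma 4 it is thick at $(z,\rho)$. By Lemma 3 it then contains a vertex that is tame at scale $\rho$. This contradicts (†) and proves the claim.

Thus $A_\rho(z)\le A$ for all $z\in Z'$ and all $h(z)\le\rho\le2r$. Apply (†) again, with $\rho=d(z,z')$. For all large $n$ we obtain
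$$\|\Phi(z)-\Phi(z')\|_1>\tfrac12d(z,z')\quad\text{if }z,z'\in Z'\text{ and }d(z,z')\ge\max(h(z),h(z')).\tag{13}$$

### Step 4. Counting

Choose $z_1,z_2,\ldots\in Z'$ greedily. At each stage take a remaining point $z_i$ with the largest value $s_i=s(z_i)$, and delete $B(z_i,s_i)$. These balls cover $Z'$, and $d(z_i,z_j)>\max(s_i,s_j)$ for $i\ne j$.

By (13), the $\ell^1$-balls in $\mathbb R^k$ with centres $\Phi(z_i)$ and radii $s_i/4$ are disjoint. They lie in a ball of radius $O(r)$. Hence $\sum_i(s_i/r)^k=O(1)$. (If $k=0$, then (13) says that there is only one ball.) Since $k\le K$ and $r_0/4\le s_i\le r$, (12) gives
$$\tfrac12H^2\psi(r)\le m(Z')\le H\sum_i\psi(s_i)\le4^KH\psi(r)\sum_i(s_i/r)^K=O(H\psi(r)).$$
This contradicts $H\to\infty$ and proves Theorem 1. ∎

*Proof of the Corollary.* Parts 1 and 2 follow directly, since quadratic volume growth implies recurrence.

For part 3 we may assume that $n$ is large. Let $R$ be the largest integer with $V(2R)\le m(G)/2$. Since $V(2R+2)>m(G)/2$, Theorem 1 gives $V(R)\ge c\,m(G)$ and $R\ge cn^{1/K}$. Let $x$ attain $V(R)$. The function $\min(1,(2-d_x/R)_+)$ is $1/R$-Lipschitz, and its variance under the stationary law is bounded below. So the spectral gap is at most $C/R^2$. ∎

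## 7. Proof of Theorem 2

The graph is a slowly widening strip. Its vertices are the integer pairs $(x,y)$ with $x\ge0$ and $0\le y\le\ell_x$. Distinct vertices are adjacent if both coordinates differ by at most $1$. Let $o=(0,0)$.

### Columns

A *profile of height $\ell$* is a positive vector $q=(q_0,\dots,q_{\ell-1})$. Let $\nu^q$ be the probability measure on $\{0,\dots,\ell\}$ with $\nu^q(y+1)=q_y\nu^q(y)$. It is reversible for the birth-and-death kernel
$$Q^q(y,y+1)=\frac{q_y}{4(1+q_y)},\qquad Q^q(y+1,y)=\frac1{4(1+q_y)},$$
with the remaining mass on the diagonal. The *standard* profile is $q_y=1+(y+2)^{-2}$.

Column $0$ carries the standard profile of a large fixed height $N_0$. We pass from the standard profile of height $\ell$ to that of height $\ell+1$ in $n_\ell\ge\ell^5$ steps, one per column.

The first step *splits* the top atom of $\nu^q$ between rows $\ell$ and $\ell+1$ in the ratio $10:1$. This gives the profile
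$$(q_0,\dots,q_{\ell-2},\tfrac{10}{11}q_{\ell-1},\tfrac1{10}).$$
The other steps interpolate linearly to the new standard profile. Throughout, $\frac1{10}\le q_y\le2$, $q_y-q_{y+1}\ge c\ell^{-3}$, and $\nu^q(y)\asymp1/\ell$.

Let $\nu_x$ and $Q_x$ be the measure and kernel of column $x$. Start from the measure $\nu_x(y)Q_x(y,y')$. For each $y$, move the signed mass $\nu_x([0,y])-\nu_{x+1}([0,y])$ from $(y,y)$ to $(y,y+1)$. The result $\Pi_x$ has marginals $\nu_x$ and $\nu_{x+1}$.

In an interpolation step the moved masses are $O(\ell^{-5})$. In a splitting step the only moved mass is $\nu_x(\ell)/11$. Hence $\Pi_x(y,y')\asymp1/\ell$ whenever $(x,y)\sim(x+1,y')$. Define
$$Q_x^+(y,\cdot)=\frac{\Pi_x(y,\cdot)}{\nu_x(y)},\qquad Q_{x+1}^-(y',\cdot)=\frac{\Pi_x(\cdot,y')}{\nu_{x+1}(y')}.$$

### The chain

Put $N_i=N_{i-1}^2$. In the $i$-th *epoch* the height grows from $N_{i-1}$ to $N_i$. In that epoch set $n_\ell=\lceil N_i^6/\ell\rceil$, and set $\varepsilon_x=N_i^{-6}$ on its columns. Define
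$$M_x=\exp\sum_{x'<x}\varepsilon_{x'},\qquad m(x,y)=M_x\,\nu_x(y).$$
From height $\ell$ to height $\ell+1$, $\log M$ increases by $1/\ell+O(\ell^{-6})$. So $M_x\asymp\ell_x$ and $m\asymp1$.

The horizontal coordinate moves right with probability $e^{\varepsilon_x}/8$, moves left with probability $1/8$ if $x>0$, and otherwise stays. The vertical coordinate simultaneously moves by $Q_x^+$, $Q_x^-$ or $Q_x$, respectively. This chain is reversible for $m$. Its transition probabilities along edges are bounded below.

### Curvature

Take two of the vertical kernels, attached to equal or adjacent columns. Denote their up-probabilities by $a,a'$ and their down-probabilities by $b,b'$. We claim that, wherever the terms are defined,
$$a(y)\ge a'(y+1),\qquad b(y)\le b'(y+1),\qquad a(y)+b'(y)\le1.\tag{14}$$

Away from a split, both kernels are within $O(\ell^{-4})$ of a single $Q^q$. For $Q^q$ these inequalities hold with margin $c\ell^{-3}$. So (14) holds if $N_0$ is large.

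Next to a split from height $\ell$ to $\ell+1$, all the kernels concerned have the following properties, up to errors $O(\ell^{-4})$.

* The values $a(y)$ for $y\le\ell-2$ and $b(y)$ for $y\le\ell-1$ are the standard ones.
* The value $a(\ell-1)$ lies between $0.11$ and its standard value, and $a(\ell)\le1/11$.
* The value $b(\ell)$ lies between its standard value and $0.14$, and $b(\ell+1)\ge0.22$.

Also $a(\ell+1)=0$ exactly. This proves (14).

Start two walkers at adjacent vertices. Couple their horizontal steps by a common uniform variable and the quantile functions. Since $\varepsilon_x$ is non-increasing, their horizontal coordinates stay within $1$. Given these steps, couple the vertical steps in the same way. By (14), the vertical coordinates also stay within $1$. So the walkers are almost surely equal or adjacent after the step, and the curvature is non-negative.

### Volume and displacement

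Consider an epoch with $N=N_i$ large, and put $\varepsilon=N^{-6}$. It ends at a column $R=N^6(\frac12\log N+O(1))$. The earlier epochs occupy only $O(N^3\log N)$ columns. Therefore $\ell_x\asymp\sqrt N\,e^{\varepsilon x}$ during this epoch.

Since $d(o,(x,y))=\max(x,y)$, we get $|B(o,r)|\asymp N^{13/2}e^{\varepsilon r}$ for $N^6\le r\le R$. Thus
$$\frac{|B(o,R)|}{|B(o,R/2)|}\asymp N^{1/4},$$
which exceeds $(R/2)^{1/25}$ for large $N$.

The horizontal coordinate is a submartingale, with drift at least $\varepsilon/8$ until the time $\tau$ at which it reaches $R$. For $t=\lfloor R/\varepsilon\rfloor$,
$$\mathbb E_o\,d(o,X_t)\ge\max\Big(R\,\mathbb P(\tau\le t),\ \frac{\varepsilon t}8\,\mathbb P(\tau>t)\Big)\ge cR.$$
Finally, $R\asymp N^6\log N\asymp\sqrt{t\log t}$. ∎
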